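# Rigorous high-energy level statistics of harmonically confined bosons with Gaussian repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proof, the limiting level statistics of $N$ bosons in a planar harmonic trap with a repulsive Gaussian interaction. Exact diagonalization of the lowest 100 levels has suggested Poisson statistics at moderate interaction, and GOE statistics at strong interaction or under rotation. We show that neither law survives as the number of levels grows, for any $N$, interaction strength, range or angular momentum $L_z$. The central result is an explicit asymptotic formula for the number of levels of the $n$th oscillator shell that are shifted by more than $\tau$. It holds from $\tau\sim n^{-1/2}$ down to $\tau=e^{-o(n)}$. For the short-range correlations we obtain $P(s)\to\delta(s)$, even after the center-of-mass motion and reflection parity are separated. At fixed total $L_z$, almost every level is exactly degenerate, so that $P(r)\to\delta(r)$. For the long-range correlations we obtain $\Sigma^2(L)\sim L(D-L)$ and $\Delta_3(L)\sim LD/15$, where $D$ is the shell degeneracy. At a given high energy, rotation reduces the fraction of shifted levels.

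## I. Introduction

Level statistics are the usual test of quantum chaos. Generic integrable systems are expected to show Poisson statistics [1], and chaotic systems those of a Gaussian ensemble such as the GOE [2]. Both conjectures concern the limit of many levels, which is hard to reach numerically in a many-body system.

Talib and Ahsan [3] analyzed the lowest 100 levels of $N=12$, 16 and 20 trapped bosons with Gaussian repulsion. Without rotation they found Poisson statistics at moderate interaction and GOE-like statistics at strong interaction, and they found that rotation enhances chaos. They have since studied the form factor and Fock-space localization numerically [4]. Chakrabarti *et al.* [5] had reported Poisson statistics for high levels of trapped bosons within an approximate method. For contact interactions, Craps *et al.* [6] and Kerin *et al.* [7] observed level repulsion inside individual clusters of symmetry-resolved levels. To our knowledge, no limiting law has been proved for the Gaussian model.

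The closest analytical work is that of Papenbrock and Bertsch [8]. They noted that classical particles in an isotropic trap may never collide, because all orbits have the same period. For hard disks of radius $a$ at energy $E$, they estimated the colliding fraction of phase space to be of order $N^{5/2}a/\sqrt E$. Their mechanism is the one behind our Theorem 1, which gives a quantum law with the exact constant. For zero-range forces, certain oscillator states are known to be exactly unaffected by the interaction [9]. No eigenstate has this property for a Gaussian potential.

Eigenvalue clusters have a substantial one-body theory [10, 11], and our reduction to a single shell follows the method used for Landau levels in Ref. [12]. The $N$-body problem needs more, because the potential does not decay along collision planes and the pair terms do not commute within a shell. We show that they are nevertheless asymptotically orthogonal.

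Section II introduces the model and two lemmas, and Sec. III defines the statistics. Section IV states and proves the results. Section V concludes.

## II. The Model Hamiltonian

In oscillator units, the planar Hamiltonian of Refs. [3, 4] is $H=H_0+V$, with

$$
H_0=\frac12\sum_{i=1}^N(\mathbf p_i^2+\mathbf r_i^2),\qquad
V=\sum_{i<k}V_{ik},\qquad
V_{ik}=\frac{g}{2\pi\sigma^2}\,e^{-|\mathbf r_i-\mathbf r_k|^2/2\sigma^2}. \tag{1}
$$

Here $g>0$ (called $g_2$ in Ref. [3]) and $\sigma>0$. At fixed $L_z$, passing to a rotating frame only adds a constant. We treat two settings together.

* The **full sector** has fixed total $L_z$, as in Ref. [3]. We put $F=\mathbb R^N$ and $d=N\ge2$.
* The **intrinsic sector** has the center of mass removed, and $L_z$ is the intrinsic angular momentum. We put $F=\{f\in\mathbb R^N:\sum f_i=0\}$ and $d=N-1$, with $N\ge3$.

Each unit vector $f\in F$ defines a planar oscillator coordinate $\sum f_i\mathbf r_i$ with two circular modes. Before symmetrization, the states with $A$ counterclockwise and $B$ clockwise quanta form the space

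$$
\mathcal T=\mathrm{Sym}^A(F_{\mathbb C})\otimes\mathrm{Sym}^B(F_{\mathbb C}).
$$

They have $L_z=A-B$ and energy $n+d$, where $n=A+B$. The permutation-invariant subspace $\mathcal S\subset\mathcal T$ is the *shell* $n$, and we write $D=D_n=\dim\mathcal S$. Consecutive shells of a sector are two units apart.

Asymptotic statements assume $n\to\infty$ and $L_z/n\to\nu\in(-1,1)$, so that $A,B\asymp n$. Every fixed $L_z$ corresponds to $\nu=0$. The constants $C,c>0$ do not depend on $n$.

**Lemma 1.** *Let $U$ be unitary on $\mathbb C^d$, $d\ge2$, with two eigenvalues at distance $\rho$. Its trace $h_A(U)$ on $\mathrm{Sym}^A(\mathbb C^d)$ satisfies*

$$
|h_A(U)|\le \frac{C(A+1)^{d-1}}{1+A\rho}. \tag{2}
$$

*Proof.* The trace is the complete symmetric polynomial in the eigenvalues, so

$$
h_A=\sum_{k=0}^A h_k(u_1,u_2)\,h_{A-k}(u_3,\dots,u_d).
$$

Since $|h_k(u_1,u_2)|=|u_1^{k+1}-u_2^{k+1}|/\rho\le2/\rho$, we get $|h_A|\le(2/\rho)\binom{A+d-2}{d-2}$. Combine this with the trivial bound $\binom{A+d-1}{d-1}$. ∎

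No permutation other than the identity acts on $F$ as a scalar. Averaging the character $h_Ah_B$ over permutations therefore gives

$$
D=\bigl(1+O(n^{-1})\bigr)\frac{(AB)^{d-1}}{N!\,[(d-1)!]^2}. \tag{3}
$$

The potential $V_{12}$ acts only on the coordinate $(\mathbf r_1-\mathbf r_2)/\sqrt2$. Let $w(a,b)$ be its expectation value when this coordinate carries circular quanta $(a,b)$. Set

$$
j=a+b,\quad m=a-b,\quad p=\frac1{1+\sigma^2},\quad q=1-p,\quad \gamma=\frac{g}{(2\pi)^{3/2}\sigma}.
$$

**Lemma 2.** *For $j\ge1$, with $C$ depending only on $\sigma$,*

$$
w(a,b)\le Cg\,j^{-1/2}e^{-2p^2m^2/j}. \tag{4}
$$

*If $j\to\infty$ and $m=o(j)$, then*

$$
w(a,b)=(1+o(1))\frac{\gamma}{\sqrt j}\exp\Bigl[-(1+o(1))\frac{m^2}{2\sigma^2j}\Bigr]. \tag{5}
$$

*Proof.* In a complex coordinate $z$, the oscillator functions $u_{ab}$ have the generating function

$$
\sum_{a,b}\frac{\zeta_1^a\zeta_2^b}{\sqrt{a!\,b!}}\,u_{ab}(z)=\pi^{-1/2}e^{-|z|^2/2+\zeta_1z+\zeta_2\bar z-\zeta_1\zeta_2}.
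$$

A Gaussian integral shows that the matrix elements of $e^{-|z|^2/\sigma^2}$ are generated by

$$
q\exp\bigl[q(\zeta_1\zeta_1'+\zeta_2\zeta_2')-p(\zeta_1\zeta_2+\zeta_1'\zeta_2')\bigr].
$$

The diagonal coefficients give

$$
w(a,b)=\frac{gp}{2\pi}\sum_k\binom ak\binom bk p^{2k}q^{j-2k}=\frac{gp}{2\pi}\,\mathbb P(Z=0).
$$

Here $Z$ is the difference of independent binomial variables with parameters $(a,p)$ and $(b,p)$.

Let $\psi(\theta)=\ln\mathbb E\,e^{\theta Z}$. Then $\mathbb P(Z=0)=e^{\psi(\theta)}\mathbb P_\theta(Z=0)$, where $\mathbb P_\theta$ is the exponentially tilted law. Under $\mathbb P_\theta$, the variable $Z+b$ is still a sum of $j$ independent Bernoulli variables. For any such sum $S$, with mean $\bar S$ and variance $v$, the local limit theorem [13] states that

$$
\sup_k\bigl|\sqrt v\,\mathbb P(S=k)-(2\pi)^{-1/2}e^{-(k-\bar S)^2/2v}\bigr|\le C/\sqrt v .
$$

For (4), take $\theta=-4pm/j\in[-4,4]$. Then $v\ge cj$, and Hoeffding's lemma gives $\psi(\theta)\le pm\theta+j\theta^2/8=-2p^2m^2/j$.

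For (5), use $\psi(\theta)=pm\theta+pqj\theta^2/2+O(j|\theta|^3)$ and choose $\theta$ with $\psi'(\theta)=0$. Then $\theta\sim-m/(qj)$, $v\sim pqj$ and $\psi(\theta)\sim-pm^2/(2qj)$. Since $q/p=\sigma^2$, this is (5). ∎

## III. Statistical tools for spectral analysis

Let $E_1\le E_2\le\cdots$ be the levels of a sector, counted with multiplicity. Let $E_k^0$ be those of $H_0$. By the min-max principle, $0\le E_k-E_k^0\le\|V\|$.

### A. Distribution of level shifts

For $0<\tau\le1$ we define

$$
\xi_n(\tau)=\#\{k:\ E_k^0\le n+d,\ \ E_k>n+d+\tau\}. \tag{6}
$$

When $\xi_n(\tau)<D$, this is exactly the number of levels of shell $n$ whose shift $E_k-E_k^0$ exceeds $\tau$. We call the other levels of the shell *pinned*.

### B. Nearest-neighbor spacings and their ratios

At fixed $L_z$ we unfold with the smooth density of states. That is, $\epsilon_k=\bar{\mathcal N}(E_k)$, where $\bar{\mathcal N}$ is increasing and $\bar{\mathcal N}'(E)\sim D_n/2$ for bounded $E-n$. By (3), a polynomial of degree $2d-1$ will do. The distribution of the spacings $\epsilon_{k+1}-\epsilon_k$ is $P(s)$.

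The ratio $r_k$ is the smaller of the two raw spacings adjacent to $E_k$, divided by the larger. We set $r_k=0$ if both vanish. Its distribution $P(r)$ needs no unfolding. The reference means are $\langle r\rangle\approx0.386$ for Poisson and $0.53$ for the GOE [14].

### C. Number variance and the Dyson-Mehta statistic

The number variance $\Sigma^2(L)$ is the variance of the number of unfolded levels in a window $[y,y+L]$. The statistic $\Delta_3(L)$ is the average mean-square deviation of the counting function from its best linear fit on that window. We average over one period of the shell structure, taking $y$ uniform in an interval of length $D$ centered at $y_n=\bar{\mathcal N}(n+d)$.

## IV. Results & Discussions

### A. Distribution of level shifts

Write $\ln_+x=\max(\ln x,0)$ and define

$$
\Phi_\nu(x)=\frac{2\sqrt2\,N(N-1)(d-1)^2}{(1-\nu^2)^{d-1}}\int_0^{1-|\nu|}\!\sqrt u\,\bigl[(1-u)^2-\nu^2\bigr]^{d-2}\sqrt{\ln_+\frac{x}{\sqrt u}}\;du. \tag{7}
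$$

This function is continuous and positive for $x>0$. As $x\to\infty$, $\Phi_\nu(x)\sim\kappa_\nu\sqrt{\ln x}$ with a constant $\kappa_\nu>0$.

**Theorem 1.** *Fix $N$, $g$, $\sigma$ and $x_0>0$, and consider the full or the intrinsic sectors. Let $n\to\infty$ with $L_z/n\to\nu\in(-1,1)$. Let $\tau=\tau_n$ be such that $x=\gamma/(\tau\sqrt n)$ satisfies $x\ge x_0$ and $\ln x=o(n)$. Then*

$$
\frac{\xi_n(\tau)}{D}=(1+o(1))\,\frac{\sigma}{\sqrt n}\,\Phi_\nu\!\Bigl(\frac{\gamma}{\tau\sqrt n}\Bigr). \tag{8}
$$

The theorem describes the exact eigenvalues and does not assume that $g$ is small. It also implies that, for every $\varepsilon>0$, there is a $c>0$ such that all but a fraction $\varepsilon$ of each high shell lies within $e^{-cn}$ of the oscillator energy. Otherwise a sequence with $c\to0$ would violate (8).

*Proof.* Put $\Lambda=1+\ln_+x$, so that the claimed value of $\xi_n$ is of order $D\sqrt{\Lambda/n}$. Fix $\eta\in(0,1/10)$. Constants may depend on $\eta$. We write $\#(T>t)$ for the number of eigenvalues of $T$ above $t$, and $N_p=\binom N2$.

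**Step 1: reduction to one shell.** Let $P_n$ project onto the shell, and let $W=P_nVP_n$.

The potential $V_{12}$ conserves the quanta of all modes orthogonal to the pair coordinate. Its compression to $\mathcal T$ is therefore diagonal, with eigenvalues $w(a,b)$, and each $(a,b)$ occurs $O(n^{2d-4})$ times. By (4), $\sum_{a+b=j}w(a,b)\le C$. Hence

$$
\mathrm{Tr}(P_nV)\le Cn^{2d-3}\le CD/n. \tag{9}
$$

Let $E=n+d+\tau$. We use the Birman-Schwinger principle [15]. For bounded $V\ge0$ and $E$ outside the discrete spectrum of $H_0$, the number of levels that $V$ pushes above $E$ is $\#(V^{1/2}(E-H_0)^{-1}V^{1/2}>1)$. This number is $\xi_n(\tau)$, and the operator is

$$
\frac1\tau V^{1/2}P_nV^{1/2}+\sum_{n'\ne n}\frac{V^{1/2}P_{n'}V^{1/2}}{n-n'+\tau}.
$$

The terms with $|n-n'|>1+2\|V\|/\eta$ have total norm at most $\eta/2$. The other terms of the sum are bounded in number, and by (9) their total trace norm is $O(D/n)$. The sum is thus an operator of norm at most $\eta$ plus one of rank $O(D/n)$. Since $V^{1/2}P_nV^{1/2}$ and $W$ have the same nonzero eigenvalues,

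$$
\#\bigl(W>(1+\eta)\tau\bigr)-\frac{CD}{n}\le\xi_n(\tau)\le\#\bigl(W>(1-\eta)\tau\bigr)+\frac{CD}{n}. \tag{10}
$$

**Step 2: different pairs are almost orthogonal.** Let $m_{ik}$ be the relative angular momentum of the pair $(i,k)$. Let $Q_{ik}$ project onto $|m_{ik}|\le M$ in $\mathcal T$, where $1\le M\le n/2$. We claim that, for $\{i,k\}\ne\{1,2\}$,

$$
\mathrm{Tr}_{\mathcal T}(Q_{12}Q_{ik})\le CD\,(M/n)^2\ln(n/M). \tag{11}
$$

The function $\varphi(t)=\int_{-1}^1(1-|\theta|)e^{i\theta t}d\theta$ is nonnegative and exceeds $1/2$ on $[-1,1]$. So $Q_{ik}\le2\varphi(m_{ik}/M)$, and

$$
\mathrm{Tr}(Q_{12}Q_{ik})\le4M^2\iint_{|\theta|,|\theta'|\le1/M}\bigl|\mathrm{Tr}\,e^{i\theta m_{12}}e^{i\theta'm_{ik}}\bigr|\,d\theta\,d\theta'.
$$

Let $\Pi$ and $\Pi'$ be the rank-one projectors in $F$ onto the two pair directions. The last trace equals $h_A(U)h_B(\bar U)$, with $U=e^{i\theta\Pi}e^{i\theta'\Pi'}$.

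The matrices $1,\Pi,\Pi'$ are linearly independent. A linear relation would force $d=2$ with orthogonal directions, whereas for $N=3$ the directions have inner product $\pm1/2$. For any eigenvalue $u$ of $U$ it follows that

$$
\|U-u\|=\bigl\|(1-u)+(e^{i\theta'}-1)\Pi'-u(e^{-i\theta}-1)\Pi\bigr\|\ge c(|\theta|+|\theta'|).
$$

Hence $U$ has two eigenvalues at least this far apart. By Lemma 1, the trace is at most $CD\,[1+n(|\theta|+|\theta'|)]^{-2}$ in modulus. Integration gives (11).

**Step 3: reduction to one pair.** Take $M=\lceil C_1\sqrt{n\Lambda}\rceil=o(n)$, with $C_1\ge1/(2p)$. The function $j^{-1/2}e^{-2p^2M^2/j}$ increases for $j\le n$. Thus (4) gives

$$
w(a,b)\le Cn^{-1/2}e^{-2p^2C_1^2\Lambda}\qquad(|m|>M).
$$

Since $\tau\ge\gamma n^{-1/2}e^{-\Lambda}$, we can fix $C_1$ so large that $N_p\,w(a,b)\le\eta\tau$ whenever $|m|>M$.

Let $\Gamma=S_2\times S_{N-2}$ be the group of permutations preserving the pair $\{1,2\}$. Let $\mathcal R$ be the $\Gamma$-invariant part of $Q_{12}\mathcal T$, and let $w$ be the compression of $V_{12}$ to $\mathcal R$. Define $J:\mathcal R\to\mathcal S$ as $\sqrt{N_p}$ times the symmetrizer. All pairs contribute equally on symmetric states, so

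$$
0\le W-JwJ^*\le\eta\tau .
$$

Write the symmetrizer as an average over the $N_p$ cosets of $\Gamma$. This gives $J^*J=1+X$, where $X$ is a sum of $N_p-1$ permutation operators $U_\pi$, $\pi\notin\Gamma$, compressed to $\mathcal R$. Each of these has squared Hilbert-Schmidt norm at most

$$
\|Q_{12}U_\pi Q_{12}\|_{\rm HS}^2=\mathrm{Tr}(Q_{12}Q_{\pi(1)\pi(2)}).
$$

By (11), $\|X\|^2_{\rm HS}=o(DM/n)$. Therefore the self-adjoint operator $X$ is the sum of one of norm at most $\eta$ and one of rank $o(D\sqrt{\Lambda/n})$.

The operators $JwJ^*$ and $w^{1/2}(1+X)w^{1/2}$ have the same nonzero eigenvalues. With $R(t)=\#(w>t)$, Eq. (10) now yields

$$
R\bigl((1+3\eta)\tau\bigr)-o\bigl(D\sqrt{\Lambda/n}\bigr)\le\xi_n(\tau)\le R\bigl((1-3\eta)\tau\bigr)+o\bigl(D\sqrt{\Lambda/n}\bigr). \tag{12}
$$

**Step 4: counting.** Exchange of particles 1 and 2 acts as $(-1)^j$, so $j$ and $m$ are even on $\mathcal R$. The multiplicity $\mu(a,b)$ is the number of $S_{N-2}$-invariant states with quanta $(A-a,B-b)$ in the other $d-1$ directions.

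A nontrivial element of $S_{N-2}$ is not scalar on those directions, since it fixes the vector $e_1+e_2-\frac2N\sum_ie_i$. Lemma 1 therefore gives

$$
\mu(a,b)=\frac{(A-a)^{d-2}(B-b)^{d-2}}{(N-2)!\,[(d-2)!]^2}+O(n^{2d-5}).
$$

For $d=2$, $\mu=1$ exactly. Put $j=un$, with $u\in[\varepsilon,1-|\nu|-\varepsilon]$. By (3), uniformly for $|m|\le M$,

$$
\frac{\mu(a,b)}{D}=(1+o(1))\,\frac{4N(N-1)(d-1)^2}{n^2}\,\frac{[(1-u)^2-\nu^2]^{d-2}}{(1-\nu^2)^{d-1}}. \tag{13}
$$

Let $t=(1\pm3\eta)\tau$ and $x'=\gamma/(t\sqrt n)$. By (5), the number of even $m$ with $w(a,b)>t$ is

$$
\sigma\sqrt{2un}\,\sqrt{\ln_+(x'/\sqrt u)}+o(\sqrt{n\Lambda}), \tag{14}
$$

uniformly in the same range of $u$. Multiply (13) by (14) and sum over even $j$, which amounts to integrating against $n\,du/2$.

States in $\mathcal R$ have $j\le2\min(A,B)+M$. The omitted values of $u$ thus contribute at most $C\varepsilon n\cdot M\cdot D/n^2\le C\varepsilon D\sqrt{\Lambda/n}$. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain

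$$
R(t)=(1+o(1))\,D\sigma n^{-1/2}\,\Phi_\nu(x').
$$

Finally, $\Phi_\nu(x')/\Phi_\nu(x)\to1$ as $\eta\to0$, uniformly for $x\ge x_0$. Together with (12), this proves (8). ∎

### B. Short-range correlations

**Theorem 2.** *Fix $N$, $g$, $\sigma$ and $L_z$. Consider the lowest $K$ levels, and let the last of them belong to shell $n$, so that $K\asymp n^{2d-1}$.*

*(a) For each $s>0$, the fraction of unfolded spacings larger than $s$ is $O(\sqrt{\ln n/n})$. Thus $P(s)\to\delta(s)$. This holds in the full and intrinsic sectors, and in each reflection-parity class at $L_z=0$.*

*(b) In the full sector, the fraction of nondegenerate levels is $O(1/n)$. Thus $P(r)\to\delta(r)$ and $\langle r\rangle=O(1/n)$.*

*Proof of (a).* In shell $n'$ take $\tau=(n')^{-2d}$. Unfolded spacings between pinned levels are then $O((n')^{-2})$. So for large $n'$, at most $\xi_{n'}(\tau)+1$ spacings of that shell exceed $s$. By Theorem 1 this number is $O(D_{n'}\sqrt{\ln n'/n'})$. Summing over $n'\le n$ gives the claim.

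At $L_z=0$, the counts (6) of the two parity classes are nonnegative and add up to $\xi_n$. Reflection exchanges the two factors of $\mathcal T$, so its trace on $\mathcal S$ is

$$
\frac1{N!}\sum_\pi h_A(\pi^2)=O(n^{d-1})=o(D).
$$

Each class therefore holds asymptotically half of the shell, and the same argument applies. ∎

The same proof works for any unfolding whose slope grows at most like a power of the energy.

*Proof of (b).* By reflection we may assume $L_z\ge0$. The center of mass separates exactly [16]. The full sector is thus a direct sum of blocks labeled by the circular quanta $(\alpha,\beta)$ of the center of mass. In each block,

$$
H=\alpha+\beta+1+H_{\rm int},\qquad l=L_z-\alpha+\beta,
$$

where $l$ is the intrinsic angular momentum. By reflection, $H_{\rm int}$ has the same spectrum for $l$ and $-l$. For $\alpha\ge L_z$, the involution

$$
(\alpha,\beta)\longmapsto(\beta+L_z,\ \alpha-L_z) \tag{15}
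$$

preserves $\alpha+\beta$ and reverses $l$. Every block with $\alpha\ge L_z$ and $l\ne0$ is therefore *paired* with a different block of the same sector that has an identical spectrum.

Nondegenerate levels can occur only in the unpaired blocks, where $\alpha<L_z$ or $\alpha-\beta=L_z$. A shell meets $O(n)$ of these blocks, each in $O(n^{2N-4})$ states. Since $V\ge0$, the unpaired blocks contain $O(n^{2N-2})=O(K/n)$ levels up to $E_K\le n+N+\|V\|$. Finally, $r_k=0$ whenever $E_k$ is degenerate. ∎

The doublets (15) give a zero-spacing peak of the Shnirelman type [17]. Fixing $L_z$ does not remove it.

### C. Long-range correlations

**Theorem 3.** *Fix $N$, $g$, $\sigma$ and $L_z$, in the full or the intrinsic sector. As $n\to\infty$, uniformly for $1\le L\le D/3$,*

$$
\Sigma^2(L)=(1+o(1))\,L(D-L),\qquad \Delta_3(L)=(1+o(1))\,\frac{LD}{15}. \tag{16}
$$

*Proof.* First suppose that all $D$ levels lie at $y_n$. A window contains them with probability $L/D$, so $\Sigma^2=L(D-L)$. A unit step at relative position $t$ in a window has least-squares residual $t(1-t)-3t^2(1-t)^2$, whose mean over $t$ is $1/15$. Hence $\Delta_3=D^2(L/D)/15$.

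For the true spectrum take $\tau=n^{-2d}$. For large $n$, all windows correspond to energies in $(n+d-\frac32,\ n+d+2)$. By Theorem 1, this range contains $D-o(D)$ pinned levels, all within unfolded distance $h=O(n^{-2})$ of $y_n$. It contains at most $\xi_n(\tau)+\xi_{n-2}(\tau)=o(D)$ other levels.

Both $\sqrt{\Sigma^2}$ and $\sqrt{\Delta_3}$ are seminorms of the counting function. Adding or removing one level changes either by at most $\sqrt{L/D}$. Moving one level by at most $h$ changes either by at most $\sqrt{2h/D}$. The total change from the ideal spectrum is therefore at most

$$
o(D)\sqrt{L/D}+\sqrt{2hD}=o(\sqrt{LD}).
$$

This proves (16). ∎

For $L\ll D$, these are the Poisson expressions multiplied by the diverging factor $D$.

### D. Stronger interaction

In Eq. (8), the coupling enters only through a logarithm. The clustering persists even if $g$ grows with the energy, as long as $\ln g=o(n)$.

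To see this, fix $L_z$ and consider the states $\Psi\in\mathcal S$ with $Q_{12}\Psi=0$. They form a subspace of codimension at most $CDM/n$. By symmetry and (4),

$$
\|V\Psi\|\le N_p\bigl(\|V_{12}\|\,\langle\Psi,V_{12}\Psi\rangle\bigr)^{1/2}\le Cg\,e^{-p^2M^2/n}\|\Psi\|,
$$

with $C$ independent of $g$. We can choose $M=o(n)$ so that the right side is at most $n^{-2d}\|\Psi\|$. The spectral theorem then gives $(1-o(1))D$ levels within $n^{-2d}$ of $n+d$.

The same holds for every shell between $\varepsilon n$ and $n$. Since $E_k\ge E_k^0$, these clusters contain all but a vanishing fraction of the levels up to energy $n+d+1$.

### E. Non-rotating and rotating cases

The substitution $u=(1-\nu^2)t$ in (7) gives

$$
\kappa_\nu=2\sqrt2\,N(N-1)(d-1)^2\sqrt{1-\nu^2}\int_0^{1/(1+|\nu|)}\!\sqrt t\,\bigl[(1-t)^2-\nu^2t^2\bigr]^{d-2}dt. \tag{17}
$$

For $x\to\infty$, the shifted fraction is asymptotic to $\sigma\kappa_\nu\sqrt{\ln x/n}$. The constant $\kappa_\nu$ decreases strictly with $|\nu|$. A fixed $L_z$ thus has no effect at leading order, while rotation proportional to the energy reduces this fraction. For large $N$, $\kappa_0\sim\frac{\sqrt\pi}{2}N^{5/2}$, in agreement with the classical scaling of Ref. [8].

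At the bottom of the spectrum, rotation acts differently: it moves the doublets (15) out of the observed window.

**Proposition 4.** *Let $N\ge12$ and $0<g<8\pi\sigma^2/[N(N-1)]$. In the full sector with $L_z=0$, at least 40 of the lowest 100 levels are exactly degenerate. For $L_z\ge N$, none of the lowest 100 levels belongs to a paired block.*

*Proof.* The hypothesis says that $\|V\|<2$, so the shells do not overlap.

For $A+B\le N$, the shell dimension is the number $p(A,B)$ of partitions of the vector $(A,B)$. We have $p(k,k)=1,2,9,31,109$ for $k=0,\dots,4$, and $p(k,k-1)=1,4,16,57$ for $k=1,\dots,4$. Removing the two center-of-mass modes leaves

$$
p(k,k)-2p(k,k-1)+p(k-1,k-1)=1,\ 1,\ 3,\ 8,\ 26
$$

intrinsic states with $l=0$. The first five shells at $L_z=0$ thus hold $1,2,5,13,39$ unpaired levels. This makes 60 unpaired levels among the lowest 152, so at least 40 of the lowest 100 are paired.

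Now let $L_z\ge N$. The shell $B=0$ has at least as many states as there are partitions of 12, namely 77. The shell $B=1$ has at least as many again. A state of a paired block in these shells has $\alpha\ge L_z$ and $l\neq0$, so it would carry exactly one intrinsic quantum. No such state is symmetric. ∎

The couplings of Ref. [3] lie outside the range of Proposition 4, but the pairing (15) holds at every coupling. It is a difference between the non-rotating and rotating spectra that has nothing to do with chaos. It also provides an exact test of a diagonalization, because a basis truncated orbital by orbital need not preserve it.

## V. Conclusion

We have obtained the limiting form of all four statistics studied in Ref. [3], for every $N\ge2$, every repulsive Gaussian interaction and every $L_z$. Almost all high levels are pinned to oscillator energies, and the exceptions obey the explicit law (8). The spacing distribution collapses onto zero, and the long-range statistics follow (16). In the full sector, exact doublets also force the gap ratio to vanish. Poisson or GOE behavior of these statistics can therefore hold only over a finite range of energies.

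These results have two limits. First, they are asymptotic and do not contradict the finite samples of Ref. [3]. For $N=12$ and $\sigma=0.1$, Eq. (17) gives $\sigma\kappa_0\approx41$, so the shifted fraction in (8) becomes small only for $n$ well above $10^3$. Second, we have not determined the correlations inside one cluster of an intrinsic sector when that cluster is unfolded on its own scale. Random-matrix statistics may persist there, as they appear to for contact forces [6, 7]. Equation (8) supplies the leading density for such an unfolding of the upper part of a cluster.
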